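\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Buoyant flame fronts in a perfect fluid]{Buoyant flame fronts in a planar perfect fluid:\\ global well-posedness and the thin flame limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76B03, 80A25, 35F21, 35B25}
\keywords{Boussinesq system, G-equation, Rayleigh--Taylor flames, Yudovich solutions, sharp interface limit}

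\begin{document}

\begin{abstract}
We study the two-dimensional inviscid Boussinesq system in which the hot fluid invades the cold one at a constant normal speed, so that the temperature obeys the G-equation of turbulent combustion. In a periodic strip we prove global existence, uniqueness and stability for bounded integrable vorticity, with no smallness and no regularity assumption on the front. Rayleigh--Taylor unstable configurations are included, and the vorticity stays bounded uniformly in time. We also derive the model, with a rate and on every time interval, from the reactive Boussinesq equations with cubic reaction and unit Prandtl number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about a planar perfect fluid which is consumed by a thin flame and driven by the buoyancy of the burnt gas. In the Boussinesq approximation the motion is governed by
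\begin{equation}\label{B}
\left\{\begin{array}{l}
\partial_t u+u\cdot\nabla u+\nabla p=\theta e_2,\qquad t\ge0,\ x\in\Omega,\\
\partial_t\theta+u\cdot\nabla\theta=s|\nabla\theta|,\\
\dv u=0,\\
u_{|t=0}=u_0,\quad \theta_{|t=0}=\theta_0.
\end{array}\right.
\end{equation}
The domain is the vertical strip $\Omega=\TT\times\RR$, with $\TT=\RR/2\pi\mathbb Z$. The unknowns are the velocity $u$, the pressure $p$ and the temperature $\theta\in[0,1]$. The vector $e_2$ points upward and the constant $s>0$ is the laminar flame speed. The case of main interest is $\theta(t)=\ind_{A_t}$, where $A_t$ is the burnt region. The second equation, known as the G-equation, then says that $\partial A_t$ moves with normal velocity $u\cdot n+s$.

A front that moves at a fixed speed through a buoyant fluid is a standard description of autocatalytic reaction fronts \cite{EWS} and of flames in supernovae \cite{Kh}. Vladimirova and Rosner \cite{VR} discuss the Boussinesq equations coupled with the G-equation as the thin front limit of reactive convection; see \cite{Hi} for recent simulations of thin and thick flames. When the burnt gas lies below the fuel, a light fluid supports a heavy one and the front is Rayleigh--Taylor unstable.

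Let us first recall what happens without burning. For constant $\theta$ the system reduces to the Euler equations, which are globally well-posed for bounded vorticity by Yudovich's theorem \cite{Y}. For $s=0$ it is the inviscid Boussinesq system. This system is locally well-posed for smooth data \cite{CN}, but it is ill-posed for bounded vorticity \cite{EM}, and solutions with $C^{1,\alpha}$ data can blow up in the half-plane \cite{CH}. A jump of the density produces a vortex sheet, and the resulting interface problem is ill-posed in Sobolev spaces \cite{Eb}. Global well-posedness is recovered when the temperature diffuses \cite{Ch,DP,HKR}.

With burning, the mathematical literature follows two lines. In the first one the front is sharp and the velocity is prescribed. We refer to \cite{BSS,MS} for the derivation of front laws from reaction-diffusion equations, and to the survey of Xin, Yu and Ronney \cite{XYR} for this passive theory of the G-equation. In the second one the flame acts on the fluid, but it has a positive thickness and the fluid is viscous. Global solutions were built by Malham and Xin \cite{MX}. Bounds on the burning rate and non-planar travelling waves were obtained by Constantin, Kiselev and Ryzhik \cite{CKR} and by Berestycki, Constantin and Ryzhik \cite{BCR}. To the best of our knowledge, neither the Cauchy problem for the coupled sharp front system \eqref{B} nor its derivation from the diffusive model has been settled, even for short times.

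Our purpose is to solve these two problems globally in time. We use the vorticity $\omega=\partial_1u_2-\partial_2u_1$, which satisfies
\begin{equation}\label{vort}
\partial_t\omega+\dv(u\omega)=\partial_1\theta,\qquad u=K*\omega,
\end{equation}
where $K$ is the Biot--Savart kernel of the strip. The source $\partial_1\theta$ is concentrated on the front, which may form corners and change its topology. As usual, the G-equation is therefore understood through Huygens' principle: $A_t$ consists of the points that can be reached from $A_0$ in time $t$ by moving at speed at most $s$ relative to the fluid. The precise notion of solution is given in Definition~\ref{defsol}. Here is the first result.

\begin{theorem}\label{th1}
Let $s>0$ and $\omega_0\in L^1\cap L^\infty(\Omega)$. Let $A_0\subset\Omega$ be a closed set such that $\ind_{A_0}$ is constant on each of the two ends $\{\pm x_2>H\}$, for some $H>0$. Then \eqref{B} has a unique global solution with data $(\omega_0,\ind_{A_0})$ and with $\omega\in L^\infty_{loc}([0,\infty);L^1\cap L^\infty)$. Its temperature is $\theta(t)=\ind_{A_t}$ with $A_t$ closed, and
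\begin{equation}\label{bound}
\|\omega(t)\|_{L^\infty}\le\|\omega_0\|_{L^\infty}+\frac1s\qquad\text{for all }t\ge0.
\end{equation}
Moreover $A_t$ coincides with $A_0$ in $\{|x_2|>H+Vt\}$, where $V=s+C(\|\omega_0\|_{L^\infty}+1/s)$ and $C$ is an absolute constant.
\end{theorem}

\begin{remark}
Theorem~\ref{th3} below covers general upper semicontinuous temperatures. It also shows that the velocity depends H\"older continuously on $u_0$, in the uniform norm, and on $A_0$, in the Hausdorff distance. Thus any positive flame speed makes the Rayleigh--Taylor problem well-posed, without viscosity or surface tension. We make no claim on the smoothness of $\partial A_t$.
\end{remark}

\begin{remark}
Suppose that the lower end is burnt and the upper end is fresh. The last assertion of the theorem gives
$$
\limsup_{t\to\infty}\frac1{2\pi t}\int_\Omega\big(\theta(t)-\theta_0\big)\,dx\le V .
$$
So the mean burning rate stays bounded, although no energy is dissipated. For the viscous and diffusive model, bounds of this kind are due to \cite{CKR,BCR}.
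\end{remark}

The bound \eqref{bound} has a short explanation. The temperature is nondecreasing along the two vector fields $\partial_t+(u\pm se_1)\cdot\nabla$. Hence the source in \eqref{vort} is dominated by a material derivative, and
\begin{equation}\label{key}
(\partial_t+u\cdot\nabla)\Big(\frac\theta s\pm\omega\Big)=|\nabla\theta|\pm\partial_1\theta\ge0.
\end{equation}
At a smooth front this expresses the vorticity jump $-n_1/s$, a special case of classical jump relations \cite{Ha}, and the fact that a particle burns only once. A combination of $\omega$ and $\theta$ is also used to absorb the source in \cite{HKR}, for a diffusive temperature.

Uniqueness is more delicate. If two fronts of finite length are at distance $d$, the buoyancy forces may differ by $1$ in $L^\infty$ and by $\sqrt d$ in $L^2$, which is too much for Yudovich's energy method. We use instead that a fluid particle spends a time $O(d/s)$ between the two fronts, whatever their shape. We convert this into a uniform estimate for the velocity by testing \eqref{vort} against a transported Biot--Savart kernel. Monotone motion of the front is also behind the uniqueness theorems of \cite{ACM,BCLM} for nonlocal eikonal equations, where the normal velocity is Lipschitz.

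Our second result derives \eqref{B} from a flame of thickness $\eps$. Consider the reactive Boussinesq system with unit Prandtl number,
\begin{equation}\label{R}
\left\{\begin{array}{l}
\partial_t\omega^\eps+u^\eps\cdot\nabla\omega^\eps=s\eps\Delta\omega^\eps+\partial_1\theta^\eps,\qquad u^\eps=K*\omega^\eps,\\[2pt]
\partial_t\theta^\eps+u^\eps\cdot\nabla\theta^\eps=s\eps\Delta\theta^\eps+\dfrac s\eps f(\theta^\eps),\qquad f(\theta)=2\theta^2(1-\theta).
\end{array}\right.
\end{equation}
The function $f$ is the reaction rate of cubic autocatalysis, normalized so that the laminar flame speed is $s$.

\begin{theorem}\label{th2}
Let $s,\omega_0,A_0$ and $(u,\theta)$ be as in Theorem~\ref{th1}. Let $\theta^\eps_0:\Omega\to[0,1]$ be a smooth function, equal to $1$ where $\dist(\cdot,A_0)\le2\sqrt\eps$ and to $0$ where $\dist(\cdot,A_0)\ge3\sqrt\eps$. Let $(\omega^\eps,\theta^\eps)$ solve \eqref{R} with data $(\omega_0,\theta_0^\eps)$. There is $\lambda>0$, depending only on $s$ and $\|\omega_0\|_{L^\infty}$, such that for every $T>0$ and every $\eps\le\eps_0(T,s,\|\omega_0\|_{L^\infty})$,
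$$
\|u^\eps(t)-u(t)\|_{L^\infty}\le\eps^{\frac13\exp(-\lambda t)}\qquad\text{for }0\le t\le T,
$$
and, along every trajectory $\gamma$ of $u$,
$$
\int_0^T|\theta^\eps-\theta|(t,\gamma(t))\,dt\le\eps^{\frac13\exp(-\lambda T)}.
$$
In particular $\theta^\eps\to\theta$ in $L^1_{loc}([0,\infty)\times\Omega)$.
\end{theorem}

\begin{remark}
Viscosity and diffusivity vanish together, and the convergence continues through the singularities of the front. The constants do not depend on $A_0$. Our proof uses that viscosity and diffusivity are equal, and it uses the explicit travelling wave of $f$. Other Prandtl numbers and other reactions are not treated here.
\end{remark}

Section 2 contains the definitions and some standard estimates. In Section 3 we prove a stability estimate and a general form of Theorem~\ref{th1}. Section 4 deals with the thin flame limit. The bounds on the kernel $K$ are proved in the appendix.

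\section{Tools and function spaces}

The letter $C$ denotes an absolute constant. We write $|x-y|$ for the distance on the cylinder $\Omega$, and we lift curves to the plane when we compare them. We use the increasing function
$$
m(r)=r\max\{1,\log(1/r)\}.
$$
The Biot--Savart kernel is
$$
K=\nabla^\perp G,\qquad G(x)=\frac1{4\pi}\log(\cosh x_2-\cos x_1),\qquad\nabla^\perp=(-\partial_2,\partial_1).
$$
The relation $u=K*\omega$ also fixes the Galilean frame. Let $\zeta_r$ be a nonnegative radial mollifier at scale $r$, supported in $B(0,r)$, and set $K_r=K*\zeta_r$.

\begin{lemma}\label{ker}
We have $|K(x)|\le C(1+|x|^{-1})$, and the second component of $K$ is integrable. For $0<r\le1/e$,
\begin{equation}\label{K1}
\|K-K_r\|_{L^1}\le Cr,\qquad\|\nabla K_r\|_{L^1}\le C\log(1/r),\qquad\|\nabla^2K_r\|_{L^1}\le C/r .
\end{equation}
If $\omega\in L^1\cap L^\infty$, then $u=K*\omega$ satisfies
\begin{equation}\label{K2}
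\|u\|_{L^\infty}\le C\|\omega\|_{L^1\cap L^\infty},\quad\|u_2\|_{L^\infty}\le C\|\omega\|_{L^\infty},\quad|u(x)-u(y)|\le C\|\omega\|_{L^\infty}m(|x-y|).
\end{equation}
\end{lemma}

We call \emph{drift with constant $N$} a bounded continuous divergence-free field $u$ on $[0,T]\times\Omega$ such that $|u(t,x)-u(t,y)|\le Nm(|x-y|)$. By Osgood's lemma, for bounded measurable $\alpha$ the equation $\dot\gamma=u(t,\gamma)+\alpha(t)$ is uniquely solvable forward and backward in time, with continuous dependence on the data. The flow of $u$ preserves Lebesgue measure. See \cite{Che} for these facts.

Next let $v$ be a bounded field, $\theta$ a Borel function with values in $[0,1]$, and $\nu\ge0$. We say that $\omega\in L^\infty(0,T;L^1\cap L^\infty)$ solves
\begin{equation}\label{lin}
\partial_t\omega+\dv(v\omega)=\nu\Delta\omega+\partial_1\theta,\qquad\omega(0)=\omega_0,
\end{equation}
if, for every $t\le T$ and every smooth compactly supported $\varphi$,
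\begin{equation}\label{weak}
\int\omega(t)\varphi(t)-\int\omega_0\varphi(0)=\int_0^t\!\!\int\Big(\omega\,(\partial_\tau\varphi+v\cdot\nabla\varphi+\nu\Delta\varphi)-\theta\,\partial_1\varphi\Big)\,dy\,d\tau .
\end{equation}
By regularization and a cut-off in the vertical variable, \eqref{weak} extends to bounded Lipschitz functions $\varphi$ with $\nabla\varphi,\nabla^2\varphi\in L^\infty(0,T;L^1\cap L^\infty)$. Taking for $\varphi$ the components of $K_r(x-\cdot)$, we see that $K_r*\omega$ is Lipschitz in time, uniformly in $x$. By \eqref{K1}, the map $t\mapsto K*\omega(t)$ is then continuous in $L^\infty$, with a modulus that depends only on $\nu$ and on the bounds for $v$ and $\omega$. In particular $K*\omega$ is a drift.

We turn to the G-equation. Let $\CT$ be the set of upper semicontinuous functions $\theta_0:\Omega\to[0,1]$ which are constant on each of the ends $\{\pm x_2>H\}$, for some $H$. For $\kappa>0$ we set
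$$
\theta_0^{[\kappa]}(x)=\max_{|y-x|\le\kappa}\theta_0(y).
$$

\begin{definition}\label{defH}
Let $u$ be a drift, $\sigma:[0,T]\to[0,\infty)$ a continuous function and $\theta_0\in\CT$. A Lipschitz curve $\gamma$ is \emph{$\sigma$-admissible} if $|\dot\gamma(\tau)-u(\tau,\gamma(\tau))|\le\sigma(\tau)$ almost everywhere. We set
$$
\HH[u,\sigma,\theta_0](t,x)=\max\big\{\theta_0(\gamma(0)):\ \gamma\text{ is $\sigma$-admissible on }[0,t],\ \gamma(t)=x\big\}.
$$
\end{definition}

For Lipschitz $u$ and continuous $\theta_0$, this is the control formula for the viscosity solution of $\partial_t\theta+u\cdot\nabla\theta=\sigma|\nabla\theta|$; see \cite{XYR}. Admissible curves are equi-Lipschitz, and uniform limits of admissible curves are admissible. Hence the maximum is attained and $\HH[u,\sigma,\theta_0]$ is upper semicontinuous in $(t,x)$. By concatenation, \emph{$\HH[u,\sigma,\theta_0]$ is nondecreasing along $\sigma$-admissible curves}. It is also nondecreasing in $\sigma$ and $\theta_0$. Finally, if $|\tilde u-u|\le\mu(\tau)\le s$ on $[0,t]\times\Omega$, then on this set
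\begin{equation}\label{comp}
\HH[u,s-\mu,\theta_0]\le\HH[\tilde u,s,\theta_0]\le\HH[u,s+\mu,\theta_0].
\end{equation}

\begin{definition}\label{defsol}
A solution of \eqref{B} on $[0,T]$ with data $(\omega_0,\theta_0)$ is a pair $(\omega,\theta)$ such that $\omega$ solves \eqref{lin} with $\nu=0$ and $v=u=K*\omega$, and $\theta=\HH[u,s,\theta_0]$. It is global if this holds for every $T$.
\end{definition}

\section{Sharp fronts}

This section is devoted to the following extension of Theorem~\ref{th1}.

\begin{theorem}\label{th3}
Let $s>0$, $\omega_0\in L^1\cap L^\infty$, and let $\theta_0\in\CT$ be constant on each of the ends $\{\pm x_2>H\}$. Then \eqref{B} has a unique global solution. It satisfies \eqref{bound}, and $\theta(t,x)=\theta_0(x)$ for $|x_2|>H+Vt$, with $V$ as in Theorem~\ref{th1}.

Let $(\tilde\omega,\tilde\theta)$ be a second solution, and suppose that
$$
\|\tilde u_0-u_0\|_{L^\infty}\le\kappa,\qquad\tilde\theta_0\le\theta_0^{[\kappa]},\qquad\theta_0\le\tilde\theta_0^{[\kappa]}.
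$$
Then
\begin{equation}\label{holder}
\|\tilde u(t)-u(t)\|_{L^\infty}\le2\kappa^{\frac12\exp(-\lambda t)}\qquad\text{for }0\le t\le T\text{ and }0<\kappa\le\kappa_0 .
\end{equation}
Here $\lambda$ depends only on $s$ and on an upper bound for $\|\omega_0\|_{L^\infty}$ and $\|\tilde\omega_0\|_{L^\infty}$, while $\kappa_0$ depends also on $T$.
\end{theorem}

\subsection{Proof of Theorem \ref{th1}}
Apply Theorem~\ref{th3} to $\theta_0=\ind_{A_0}\in\CT$. By Definition~\ref{defH}, the function $\theta(t)$ takes only the values $0$ and $1$ and is upper semicontinuous. It is therefore the indicator function of a closed set. \qed

\subsection{A priori estimates}
We begin with the time that a particle spends between two nearby fronts.

\begin{proposition}\label{occ}
Let $u$ be a drift with constant $N$ and let $\mu:[0,T]\to[0,s/4]$ be continuous. Let $\theta_0^\pm\in\CT$ satisfy $\theta_0^-\le\theta_0^+\le(\theta_0^-)^{[d_0]}$, and set $\theta^\pm=\HH[u,s\pm\mu,\theta_0^\pm]$. Suppose that $d\in C^1([0,T])$ satisfies
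\begin{equation}\label{dcond}
d(0)>d_0,\qquad\dot d\ge2\mu+Nm(d),\qquad Nm(d(T))\le s/4 .
\end{equation}
Then, for every $t\le T$ and every $(s/4)$-admissible curve $\gamma$,
\begin{equation}\label{occ1}
0\le\int_0^t(\theta^+-\theta^-)(\tau,\gamma(\tau))\,d\tau\le\frac{8\,d(t)}s .
\end{equation}
\end{proposition}

\begin{proof}
Clearly $\theta^-\le\theta^+$. We first show that
\begin{equation}\label{near}
\theta^+(\tau,x)\le\max_{|y-x|\le d(\tau)}\theta^-(\tau,y).
\end{equation}
Let $\gamma^+$ be an optimal curve for $\theta^+(\tau,x)$, and write $\dot\gamma^+=u(\cdot,\gamma^+)+\alpha$ with $|\alpha|\le s+\mu$. Choose $y_0$ such that $|y_0-\gamma^+(0)|\le d_0$ and $\theta_0^-(y_0)\ge\theta_0^+(\gamma^+(0))$. Solve
$$
\dot\gamma^-=u(\cdot,\gamma^-)+\frac{s-\mu}{s+\mu}\,\alpha,\qquad\gamma^-(0)=y_0 .
$$
This curve is $(s-\mu)$-admissible, so $\theta^-(\tau,\gamma^-(\tau))\ge\theta^+(\tau,x)$. The distance $D=|\gamma^+-\gamma^-|$ satisfies $\dot D\le2\mu+Nm(D)$. By \eqref{dcond}, the difference $d-D$ is positive at time $0$ and is nondecreasing as long as it is positive. This proves \eqref{near}.

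Now put $h=4d(t)/s$. If $h\ge t$, then \eqref{occ1} is obvious. Otherwise let $\tau\le t-h$ and $|y-\gamma(\tau)|\le d(t)$. The curve
$$
\tau'\mapsto\gamma(\tau')+\Big(1-\frac{\tau'-\tau}h\Big)\big(y-\gamma(\tau)\big),\qquad\tau\le\tau'\le\tau+h,
$$
joins $y$ to $\gamma(\tau+h)$. Its speed relative to $u$ is at most
$$
\frac s4+\frac{d(t)}h+Nm(d(t))\le\frac{3s}4\le s-\mu .
$$
Thus $\theta^-$ is nondecreasing along it. Setting $\Theta(\tau)=\theta^-(\tau,\gamma(\tau))$ and using \eqref{near}, we get $\theta^+(\tau,\gamma(\tau))\le\Theta(\tau+h)$. Since all the functions take values in $[0,1]$, the integral in \eqref{occ1} is at most
$$
h+\int_0^{t-h}\big(\Theta(\tau+h)-\Theta(\tau)\big)\,d\tau\le2h .\qedhere
$$
\end{proof}

The next proposition is the main estimate of the paper. It compares a solution of \eqref{B} with a flow that may be slightly viscous and may have a logarithmically large vorticity. This generality is needed in Section 4. For $\beta\in(0,1)$ and $\lambda\ge1$ we set
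\begin{equation}\label{bdef}
b(t)=\beta^{\exp(-\lambda t)},\qquad\ell(t)=\log\frac1{b(t)},\qquad\text{so that}\quad\dot b=\lambda\ell b,\quad\dot\ell=-\lambda\ell .
\end{equation}

\begin{proposition}\label{stab}
Let $s>0$ and $M_0\ge1$. There are $\lambda,\ell_*\ge1$, depending only on $s$ and $M_0$, with the following property. Let $T>0$, $M\ge M_0$ and $\beta\in(0,1)$ satisfy $\ell(T)\ge\max\{\ell_*,M\}$. Assume that:
\begin{enumerate}
\item[(a)] $(\omega,\theta)$ is a solution of \eqref{B} on $[0,T]$ with $|\omega|\le M_0$;
\item[(b)] $\theta^\pm=\HH[u,s\pm2b,\theta_0^\pm]$, where $\theta_0^\pm\in\CT$ and $\theta_0^-\le\theta_0\le\theta_0^+\le(\theta_0^-)^{[\beta^{5/4}]}$;
\item[(c)] $(\tilde\omega,\tilde\theta)$ satisfies \eqref{lin} with $v=\tilde u=K*\tilde\omega$, and
$$
0\le\nu\le\beta^{5/2},\qquad|\tilde\omega|\le M,\qquad\|\tilde u_0-u_0\|_{L^\infty}\le\beta^{5/4};
$$
\item[(d)] whenever $|\tilde u-u|\le b$ on $[0,t]\times\Omega$, with $t\le T$, one has $\theta^--\beta\le\tilde\theta\le\theta^++\beta$ on this set.
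\end{enumerate}
Then $|\tilde u-u|\le b$ on $[0,T]\times\Omega$, and every trajectory $\gamma$ of $u$ satisfies
\begin{equation}\label{thetaest}
\int_0^T|\tilde\theta-\theta|(\tau,\gamma(\tau))\,d\tau\le b(T).
\end{equation}
\end{proposition}

\begin{proof}
We write $\delta u=\tilde u-u$, and similarly $\delta\omega$ and $\delta\theta$. We shall choose an absolute constant $A\ge1$, then $\lambda$, then $\ell_*$. The constants $C_0$ may depend on $s$, $M_0$ and $A$, but not on $\lambda$ or $\ell_*$. Note that $\ell$ is decreasing, so $\ell(\tau)\ge\max\{\ell_*,M\}$ on $[0,T]$.

The function $\|\delta u(\cdot)\|_{L^\infty}$ is continuous and is smaller than $b$ at time $0$. To obtain the bound on $\delta u$, it is therefore enough to fix $t\in(0,T]$, to assume
\begin{equation}\label{boot}
\|\delta u(\tau)\|_{L^\infty}\le b(\tau)\qquad\text{for }\tau\le t,
\end{equation}
and to prove that $\|\delta u(t)\|_{L^\infty}\le b(t)/2$. We use the weight $w(\tau)=(b(t)/b(\tau))^{1/2}\ge1$. By \eqref{bdef},
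\begin{equation}\label{int}
\int_0^tb\,w\,d\tau\le\frac{b(t)^{1/2}}{\lambda\ell(t)}\int_0^t\frac{\dot b}{b^{1/2}}\,d\tau\le\frac{2b(t)}{\lambda\ell(t)} .
\end{equation}

\smallskip
\noindent\emph{Step 1: the test function.}
Set
$$
r(\tau)=\frac{b(\tau)}{AM},\qquad v(\tau)=K_{r(\tau)}*\omega(\tau).
$$
Since $M\le\ell(\tau)$, we have $r(\tau)\le1/e$ and $\log(1/r(\tau))\le2\ell(\tau)$ for large $\ell_*$. Hence \eqref{K1} gives
\begin{equation}\label{vest}
\|u-v\|_{L^\infty}\le C_0r,\qquad\|\nabla v\|_{L^\infty}\le C_0\ell,\qquad\|\nabla^2v\|_{L^\infty}\le C_0/r .
\end{equation}
Let $\Phi_\tau$ be the flow of $v$ from time $\tau$ to time $t$. It preserves Lebesgue measure. As $(\log b)'=\lambda\ell$, we have for large $\lambda$
$$
\exp\Big(2\int_\tau^t\|\nabla v\|_{L^\infty}\Big)\le\Big(\frac{b(t)}{b(\tau)}\Big)^{2C_0/\lambda}\le w(\tau).
$$
Differentiating the equation of the flow once and twice, and using $\dot r=\lambda\ell r$, we obtain
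$$
\|\nabla\Phi_\tau\|_{L^\infty}^2\le w(\tau),\qquad
\|\nabla^2\Phi_\tau\|_{L^\infty}\le C_0w(\tau)\int_\tau^t\frac{d\tau'}{r(\tau')}\le\frac{C_0w(\tau)}{\ell(t)\,r(\tau)} .
$$
Fix $x\in\Omega$ and $i\in\{1,2\}$, and let $k$ be the $i$-th component of $K_{r(t)}$. The function
$$
\varphi(\tau,y)=k\big(x-\Phi_\tau(y)\big)
$$
solves $\partial_\tau\varphi+v\cdot\nabla\varphi=0$. From \eqref{K1} and $r(\tau)\le r(t)$ we deduce
\begin{equation}\label{phi}
\|\nabla\varphi(\tau)\|_{L^1}\le C\ell(t)\,w(\tau),\qquad\|\nabla^2\varphi(\tau)\|_{L^1}\le\frac{C_0w(\tau)}{r(\tau)} .
\end{equation}
We use $\varphi$ in \eqref{weak} for $\tilde\omega$ and for $\omega$, and we subtract. This gives
\begin{align}\label{dual}
\big(k*\delta\omega(t)\big)(x)={}&\int\delta\omega(0)\,\varphi(0)\,dy-\int_0^t\!\!\int\delta\theta\,\partial_1\varphi\,dy\,d\tau\\
&+\int_0^t\!\!\int\Big(\omega\,\delta u\cdot\nabla\varphi+\delta\omega\,(u-v)\cdot\nabla\varphi+\delta\omega\,\delta u\cdot\nabla\varphi+\nu\tilde\omega\Delta\varphi\Big)\,dy\,d\tau .\notag
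\end{align}
By \eqref{K1}, the left side differs from $\delta u_i(t,x)$ by at most $CMr(t)=Cb(t)/A$. We fix $A$ so that this is at most $b(t)/8$.

\smallskip
\noindent\emph{Step 2: the terms without $\delta\theta$.}
We claim that at each time $\tau$ the four space integrals in the second line of \eqref{dual} are bounded by $C_0\ell(t)b(\tau)w(\tau)$. For the first two, this follows from \eqref{boot}, \eqref{vest}, \eqref{phi} and $Mr\le b$. For the third one we use the identity $\delta\omega\,\delta u^\perp=\dv(\delta u\otimes\delta u)-\frac12\nabla|\delta u|^2$. It yields
$$
\Big|\int\delta\omega\,\delta u\cdot\nabla\varphi\Big|=\Big|\int\delta u\otimes\delta u:\nabla\nabla^\perp\varphi\Big|\le\frac{C_0b^2w}r\le C_0Mbw\le C_0\ell(t)\,b\,w .
$$
The fourth one is at most
$$
C_0\nu M^2\,\frac wb\le C_0\,b^{3/2}\ell^2w\le C_0\,b\,w .
$$
By \eqref{int}, the second line of \eqref{dual} is thus at most $C_0b(t)/\lambda$.

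In the initial term we write $\delta\omega(0)$ as the curl of $\delta u(0)$ and integrate by parts, with a vertical cut-off. Since $|\varphi(0,y)|\le C$ for large $|y_2|$, this term is bounded by
$$
\beta^{5/4}\big(\|\nabla\varphi(0)\|_{L^1}+C\big)\le C\beta^{5/4}\ell(0)\,w(0)\le C\beta^{1/4}\ell(0)\,b(t).
$$
This is at most $b(t)/\lambda$ for large $\ell_*$, because $\beta=e^{-\ell(0)}$.

\smallskip
\noindent\emph{Step 3: the buoyancy term.}
By \eqref{K2}, $u$ is a drift with constant $N=CM_0$. We apply Proposition~\ref{occ} with
$$
\mu=2b,\qquad d_0=\beta^{5/4},\qquad d=\frac{8b}{\lambda\ell}.
$$
From \eqref{bdef} we have $\dot d\ge8b$. For large $\ell_*$ we have $d\le1/e$ and $\log(1/d)\le2\ell$. Hence $Nm(d)\le16Nb/\lambda\le4b$ if $\lambda\ge4N$, and so $\dot d\ge2\mu+Nm(d)$. The other two conditions in \eqref{dcond}, and the condition $\mu\le s/4$, hold for large $\ell_*$.

For $z\in\Omega$, let $\gamma_z(\tau)=\Phi_\tau^{-1}(z)$. This is a trajectory of $v$, so it is $(s/4)$-admissible by \eqref{vest}, for large $\ell_*$. Therefore
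$$
J_z(\tau):=\int_0^\tau(\theta^+-\theta^-)(\tau',\gamma_z(\tau'))\,d\tau'\le\frac{64\,b(\tau)}{s\lambda\ell(\tau)} .
$$
We integrate by parts, using $\dot w=-\lambda\ell w/2$ and \eqref{int}:
$$
\int_0^tw\,\dot J_z\,d\tau=J_z(t)+\frac\lambda2\int_0^t\ell\,w\,J_z\,d\tau\le\frac{C_0b(t)}{\lambda\ell(t)} .
$$
By (b) and (d) we have $|\delta\theta|\le\theta^+-\theta^-+\beta$, and $\beta\le b$. Also $|\nabla\varphi(\tau,\gamma_z(\tau))|\le w(\tau)|\nabla k(x-z)|$. The measure preserving change of variables $y=\gamma_z(\tau)$ now gives
$$
\int_0^t\!\!\int|\delta\theta|\,|\nabla\varphi|\,dy\,d\tau\le\int_\Omega|\nabla k(x-z)|\int_0^tw\,(\dot J_z+b)\,d\tau\,dz\le\frac{C_0b(t)}\lambda ,
$$
since $\|\nabla k\|_{L^1}\le C\ell(t)$.

\smallskip
\noindent\emph{Step 4: conclusion.}
We have shown that $|\delta u_i(t,x)|\le b(t)/8+C_0b(t)/\lambda$. For $\lambda\ge8C_0$ this implies $\|\delta u(t)\|_{L^\infty}\le b(t)/2$, as required. So \eqref{boot} holds up to time $T$. Finally, by (d) and \eqref{occ1}, the left side of \eqref{thetaest} is at most
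$$
\frac{8d(T)}s+\int_0^Tb\,d\tau\le\frac{C_0b(T)}{\lambda\ell(T)},
$$
which is at most $b(T)$ for large $\ell_*$.
\end{proof}

\subsection{Existence}
We regularize the temperature, and we mollify and delay the velocity. For $n\ge3$ let
$$
\theta_0^n(x)=\max_y\big(\theta_0(y)-n|x-y|\big).
$$
This function is Lipschitz and satisfies $\theta_0\le\theta_0^n\le\theta_0^{[1/n]}$. In particular it equals $\theta_0$ for $|x_2|>H+1$. Put $\omega^n(t)=\omega_0$ for $t\le0$. On successive time intervals of length $1/n$, define
\begin{gather*}
u^n(t)=K_{1/n}*\omega^n(t-1/n),\qquad\theta^n=\HH[u^n,s,\theta_0^n],\\
\omega^n(t,X^n(t,y))=\omega_0(y)+\int_0^t\partial_1\theta^n(\tau,X^n(\tau,y))\,d\tau,
\end{gather*}
where $X^n$ is the flow of $u^n$.

At each step $u^n$ is a drift which is Lipschitz in $x$. Comparing curves with the same control shows that $\theta^n$ is Lipschitz in $x$. It is also Lipschitz in $t$, because $\theta^n(t+h,x)$ is the maximum of $\theta^n(t,\gamma(t))$ over the admissible curves with $\gamma(t+h)=x$. Moreover $\partial_1\theta^n$ vanishes for large $|x_2|$. Hence $\omega^n(t)\in L^1\cap L^\infty$, the construction can be continued, and $\omega^n$ solves \eqref{lin} with $\nu=0$, $v=u^n$ and source $\partial_1\theta^n$.

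The function $\theta^n$ is nondecreasing along the trajectories of $u^n\pm se_1$. At every point of differentiability, this gives the rigorous form of \eqref{key},
$$
(\partial_t+u^n\cdot\nabla)\theta^n\ge s|\partial_1\theta^n| .
$$
Since $X^n(t,\cdot)$ preserves measure, we may integrate this inequality along almost every trajectory:
\begin{equation}\label{lag}
\big|\omega^n(t,X^n(t,y))-\omega_0(y)\big|\le\frac1s\big(\theta^n(t,X^n(t,y))-\theta_0^n(y)\big)\le\frac1s .
\end{equation}
Thus $\omega^n$ satisfies \eqref{bound}. By \eqref{K2}, admissible curves have vertical speed at most $V$. The middle term of \eqref{lag} therefore vanishes when $|X_2^n(t,y)|>H+1+Vt$. It follows that the functions $\omega^n(t)$, for $t\le T$, are bounded in $L^1\cap L^\infty$ and have uniformly small $L^1$ tails.

By \eqref{weak}, a subsequence satisfies $\omega^n(t)\rightharpoonup\omega(t)$ for every $t$, weakly in $L^1$ and weakly-$*$ in $L^\infty$. As $K\in L^1+L^\infty$, we have $K*\omega^n\to u:=K*\omega$ pointwise. These fields are equicontinuous in $(t,x)$, as shown in Section 2. Hence $u^n\to u$ locally uniformly, and $u$ is a drift on every $[0,T]$, with some constant $N$.

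Set $\theta=\HH[u,s,\theta_0]$, and fix $T,R>0$. Consider the curves that are $2s$-admissible for $u$ or for some $u^n$ and that end in $\{|x_2|\le R\}$ before time $T$. They all stay in one compact set $Q$. Let $\mu_n=\sup_{[0,T]\times Q}|u^n-u|$, which tends to $0$. As in \eqref{comp}, on $[0,T]\times\{|x_2|\le R\}$ both $\theta^n$ and $\theta$ lie between
$$
\HH[u,s-\mu_n,\theta_0]\qquad\text{and}\qquad\HH[u,s+\mu_n,\theta_0^n].
$$
Let $d_n$ solve $\dot d_n=2\mu_n+Nm(d_n)$ with $d_n(0)=2/n$. Then $d_n(T)\to0$ by Osgood's lemma. For large $n$ we apply Proposition~\ref{occ} along the trajectories of $u$, and we integrate over their starting points. We obtain
$$
\int_0^T\!\!\int_{|x_2|\le R}|\theta^n-\theta|\,dx\,dt\le C(R,T,V,s)\,d_n(T)\longrightarrow0 .
$$
We can now pass to the limit in \eqref{weak}, so $(\omega,\theta)$ is a global solution. The bound \eqref{bound} passes to the limit as well. It implies that $s$-admissible curves for $u$ have vertical speed at most $V$, whence $\theta(t,x)=\theta_0(x)$ for $|x_2|>H+Vt$.

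\subsection{Uniqueness}
Let $(\omega,\theta)$ and $(\tilde\omega,\tilde\theta)$ be two solutions on $[0,T]$ with the same data, and let $M=M_0\ge1$ bound both vorticities. We apply Proposition~\ref{stab} with $\nu=0$ and $\theta_0^\pm=\theta_0$. Assumption (d) follows from \eqref{comp}. Hence
$$
\|\tilde u(t)-u(t)\|_{L^\infty}\le\beta^{\exp(-\lambda t)}
$$
for every small $\beta$. Letting $\beta\to0$ gives $\tilde u=u$, and then $\tilde\omega=\omega$ and $\tilde\theta=\theta$.

To prove \eqref{holder}, consider the solution with data $(\omega_0,\theta_0^\sharp)$, where $\theta_0^\sharp=\max\{\theta_0,\tilde\theta_0\}$. We take it as the reference solution in Proposition~\ref{stab}, and we compare it with each of the two given solutions. We choose $\beta=\sqrt\kappa$, $\theta_0^+=\theta_0^\sharp$, and $\theta_0^-=\theta_0$ or $\theta_0^-=\tilde\theta_0$ respectively. The three vorticities are bounded by \eqref{bound}. Assumption (b) holds because $\kappa\le\beta^{5/4}$, and (d) follows again from \eqref{comp}. The triangle inequality gives \eqref{holder}, and Theorem~\ref{th3} is proved. \qed

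\section{Thin flames}

We prove Theorem~\ref{th2} by checking the assumptions of Proposition~\ref{stab}. This requires a bound on $\omega^\eps$ that is $o(\log(1/\eps))$, and a localization of the flame between two sharp fronts.

\subsection{Preliminaries}
For fixed $\eps$ the system \eqref{R} is semilinear parabolic, and its global solvability is classical; see \cite{MX,CKR}. We recall the argument in our setting. Duhamel's formula gives a unique local solution with $\omega^\eps$ and $\theta^\eps-\theta_0^\eps$ in $L^1\cap L^\infty$. It is smooth for $t>0$, and $0\le\theta^\eps\le1$. The function $\theta^\eps-\theta_0^\eps$ is uniformly continuous and tends to $0$ as $|x_2|\to\infty$, locally uniformly in time. Proposition~\ref{vortb} below bounds $\omega^\eps$, and therefore $u_2^\eps$, in $L^\infty$. One also has
$$
\|\omega^\eps(t)\|_{L^1}\le\|\omega_0\|_{L^1}+\int_0^t\|\nabla\theta^\eps\|_{L^1}\,d\tau .
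$$
Together with the energy estimate for $\theta^\eps-\theta_0^\eps$ with weight $\cosh x_2$, this bounds the $L^1$ norms on every finite time interval. So the solution is global.

It is convenient to treat the burnt and fresh regions in the same way. Set
$$
\chi^+=\theta^\eps,\qquad\chi^-=1-\theta^\eps,\qquad f^+(\chi)=f(\chi),\qquad f^-(\chi)=-f(1-\chi).
$$
Then
\begin{equation}\label{chi}
\partial_t\chi^\pm+u^\eps\cdot\nabla\chi^\pm=s\eps\Delta\chi^\pm+\frac s\eps f^\pm(\chi^\pm).
\end{equation}
The profile $q(\xi)=(1+e^{-\xi})^{-1}$ satisfies $q'=q(1-q)$ and $q''+f^\pm(q)=\pm q'$. Moreover $(f^\pm)'(\chi)\le4\chi(1-\chi)$ on $[0,1]$. Consequently, if $\eta\ge0$ and $q+\eta\le1$, then
\begin{equation}\label{wave}
q''+f^\pm(q+\eta)\le\pm q'+4\eta(q'+\eta).
\end{equation}

\subsection{A priori estimates}
The first estimate replaces \eqref{key}. Its proof balances reaction against diffusion pointwise. The same balance, in integrated form, gives the lower bound on the burning rate in \cite{CKOR}.

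\begin{proposition}\label{vortb}
For $\eps\le1/e$ and $t\ge0$,
$$
\|\omega^\eps(t)\|_{L^\infty}\le\|\omega_0\|_{L^\infty}+C\Big(\frac1s+t\Big)\sqrt{\log(1/\eps)} .
$$
\end{proposition}

\begin{proof}
Let $\Lambda=\sqrt{\log(1/\eps)}$, and define $\Psi$ on $[0,1]$ by
$$
\Psi(0)=0,\qquad\Psi'(\theta)=\Lambda+\frac1\Lambda\int_\theta^1\frac{d\xi}{f(\xi)+\eps}.
$$
We have $f(\xi)\ge\xi^2$ on $[0,\frac12]$ and $f(\xi)\ge(1-\xi)/2$ on $[\frac12,1]$. Therefore
$$
0\le\Psi\le\Psi(1)=\Lambda+\frac1\Lambda\int_0^1\frac{\xi\,d\xi}{f(\xi)+\eps}\le C\Lambda .
$$
Let $P=\partial_t+u^\eps\cdot\nabla-s\eps\Delta$. Since $\Psi'\ge\Lambda$ and $f\ge0$,
$$
P\big(\Psi(\theta^\eps)+s\Lambda t\big)\ge s\bigg(\frac{\Lambda(f(\theta^\eps)+\eps)}\eps+\frac{\eps|\nabla\theta^\eps|^2}{\Lambda(f(\theta^\eps)+\eps)}\bigg)\ge2s|\nabla\theta^\eps| .
$$
On the other hand $P\omega^\eps=\partial_1\theta^\eps$. So the two bounded functions
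$$
\frac{\Psi(\theta^\eps)+s\Lambda t}{2s}\pm\omega^\eps
$$
are supersolutions of $P$. By the maximum principle they stay above $-\|\omega_0\|_{L^\infty}$, which proves the claim.
\end{proof}

Next we locate the flame. Barriers made of travelling waves are standard in sharp interface limits \cite{BSS,BS}. We need a quantitative version which asks for no regularity of the front and uses only the uniform norm of $u^\eps-u$.

\begin{proposition}\label{bar}
Let $u$ be a drift with constant $N$, and let $b:[0,T]\to[\eps^{1/3},s/8]$ be continuous. With $\theta_0=\ind_{A_0}$, set
$$
\theta^-=\HH[u,s-2b,\theta_0],\qquad\theta^+=\HH\big[u,s+2b,\theta_0^{[5\sqrt\eps]}\big].
$$
Suppose that $|u^\eps-u|\le b$ on $[0,t]\times\Omega$ for some $t\le T$. If $\eps$ is small enough, depending only on $s$, $N$ and $T$, then
$$
\theta^--\eps\le\theta^\eps\le\theta^++\eps\qquad\text{on }[0,t]\times\Omega .
$$
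\end{proposition}

\begin{proof}
Let $R=\sqrt\eps$ and $\eta(\tau)=\eps^2(1+\tau)$. Choose a function $\varrho$ on $\Omega$, smooth in $B(0,3R)$, such that $\varrho(y)=|y|$ for $|y|\ge R/2$ and
$$
0\le\varrho\le R/2,\qquad|\nabla\varrho|+R|\nabla^2\varrho|\le C\qquad\text{for }|y|\le R/2 .
$$
The barrier is
$$
\psi(\tau,y)=q\Big(\frac{\varrho(y)-R}\eps\Big)+\eta(\tau).
$$
For small $\eps$ we have $\psi(\tau,0)\le\eps$, and $\psi(\tau,y)>1$ when $|y|\ge2R$.

In $[0,t]\times\Omega$, let $Z^+$ be the closure of $\{\theta^+=0\}$, and let $Z^-$ be the closed set $\{\theta^-=1\}$. We claim that, for both signs,
\begin{equation}\label{claim}
\chi^\pm(\tau,x)<\psi(\tau,x-z)\qquad\text{for all }(\tau,z)\in Z^\pm\text{ and }x\in\Omega .
\end{equation}
Taking $x=z$ then proves the proposition, since $\theta^\pm$ take only the values $0$ and $1$.

\smallskip
\noindent\emph{Step 1: a first contact point.}
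If $(0,z)\in Z^+$, then $\dist(z,A_0)\ge5R$. If $(0,z)\in Z^-$, then $z\in A_0$. In both cases $\chi^\pm(0,\cdot)$ vanishes on $B(z,2R)$, so \eqref{claim} holds at $\tau=0$.

The triples $(\tau,x,z)$ that violate \eqref{claim} form a closed set, on which $|x-z|<2R$ and $\chi^\pm(\tau,x)\ge\eps^2$. This set is bounded. Indeed, far out in an end where $\theta_0=0$, the set $Z^-$ is absent and $\chi^+<\eps^2$. Far out in an end where $\theta_0=1$, the set $Z^+$ is absent and $\chi^-<\eps^2$. If \eqref{claim} fails, we can therefore choose a violating triple $(\tau,x,z)$ with minimal $\tau$, and $\tau>0$. Let $n$ be a unit vector such that $x-z=|x-z|\,n$.

There is a curve $z(\cdot)$ on $[0,\tau]$, with graph in $Z^\pm$ and $z(\tau)=z$, such that $\dot z=u(\cdot,z)+\alpha$ and
\begin{equation}\label{ctrl}
\alpha=-(s+2b)\,n\quad\text{for the sign }+,\qquad|\alpha|\le s-2b\quad\text{for the sign }- .
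\end{equation}
For the sign $-$, take an optimal curve in Definition~\ref{defH}. For the sign $+$, recall that $\theta^+$ is nondecreasing along admissible curves. The backward flow of $u-(s+2b)n$ thus preserves $\{\theta^+=0\}$, and by continuity it preserves $Z^+$.

Write $\chi=\chi^\pm$. By the minimality of $\tau$,
\begin{equation}\label{before}
\chi(\tau',y)<\psi(\tau',y-z(\tau'))\qquad\text{for }\tau'<\tau,\ y\in\Omega .
\end{equation}
Letting $\tau'\to\tau$, we find $\chi(\tau,\cdot)\le\psi(\tau,\cdot-z)$, with equality at $x$. Hence, at the point $(\tau,x)$,
\begin{equation}\label{touch}
\chi=q+\eta,\qquad\nabla\chi=\nabla\psi,\qquad\Delta\chi\le\Delta\psi .
\end{equation}
Here and below, $\psi$ is evaluated at $(\tau,x-z)$, and $q,q',q''$ at $(\varrho(x-z)-R)/\eps$. Taking $y=x$ in \eqref{before} and forming backward difference quotients, we also get
\begin{equation}\label{time}
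\partial_t\chi+u(\tau,z)\cdot\nabla\chi\ge\eps^2+\liminf_{\tau'\uparrow\tau}\frac1{\tau-\tau'}\int_{\tau'}^\tau\big(-\nabla\psi\cdot\alpha(\tau'')\big)\,d\tau'' .
\end{equation}
Finally,
\begin{equation}\label{udiff}
|u^\eps(\tau,x)-u(\tau,z)|\le b(\tau)+Nm(2R).
\end{equation}

\smallskip
\noindent\emph{Step 2: the case $|x-z|\ge R/2$.}
Here $\nabla\psi=q'n/\eps$ and $\Delta\psi\le q''/\eps^2+2q'/(\eps R)$. By \eqref{ctrl} and \eqref{time},
$$
\partial_t\chi+u(\tau,z)\cdot\nabla\chi\ge\eps^2+(\pm s+2b)\frac{q'}\eps .
$$
On the other hand, \eqref{chi}, \eqref{wave}, \eqref{touch} and \eqref{udiff} give
$$
\partial_t\chi+u(\tau,z)\cdot\nabla\chi\le\big(\pm s+b+Nm(2R)+2sR+4s\eta\big)\frac{q'}\eps+\frac{4s\eta^2}\eps .
$$
For small $\eps$ we have $Nm(2R)+2sR+4s\eta\le\eps^{1/3}\le b$ and $4s\eta^2/\eps<\eps^2$. The two inequalities are then incompatible.

\smallskip
\noindent\emph{Step 3: the case $|x-z|<R/2$.}
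Now $q$, $q'$ and $|q''|$ are at most $e^{-1/(2R)}$, and $|f^\pm(q)|\le2q$. The same relations give
$$
\eps^2\le\frac{4s\eta^2}\eps+\frac{C(s,N)}\eps\,e^{-1/(2\sqrt\eps)},
$$
which is false for small $\eps$. This proves \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Let $M_0=1+\|\omega_0\|_{L^\infty}+1/s$, and let $\lambda,\ell_*$ be given by Proposition~\ref{stab}. Fix $T>0$. We apply that proposition with
$$
(\tilde\omega,\tilde\theta)=(\omega^\eps,\theta^\eps),\qquad\nu=s\eps,\qquad\beta=\eps^{1/3},\qquad\theta_0^-=\theta_0,\qquad\theta_0^+=\theta_0^{[5\sqrt\eps]} .
$$
By Proposition~\ref{vortb} we may take $M=M_0+C(1/s+T)\sqrt{\log(1/\eps)}$. Since $\ell(T)=\frac13e^{-\lambda T}\log(1/\eps)$, the condition $\ell(T)\ge\max\{\ell_*,M\}$ holds for small $\eps$.

Assumption (a) follows from \eqref{bound}. Assumptions (b) and (c) hold for small $\eps$, because $5\sqrt\eps\le\eps^{5/12}$, $s\eps\le\eps^{5/6}$ and the initial velocities agree. Assumption (d) follows from Proposition~\ref{bar} with $N=CM_0$, since $\eps\le\beta$. All these smallness conditions involve only $T$, $s$ and $\|\omega_0\|_{L^\infty}$.

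The conclusions of Proposition~\ref{stab} are the two estimates of Theorem~\ref{th2}. Integrating the second one over the starting point of $\gamma$ gives the convergence in $L^1_{loc}$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ker}]
With $z=x_1+ix_2$ we have $\cosh x_2-\cos x_1=2|\sin(z/2)|^2$. The components $K^{(1)},K^{(2)}$ of $K$ are therefore given by
$$
K^{(2)}+iK^{(1)}=\frac1{4\pi}\cot\frac z2 .
$$
On $\Omega$, the function $\cot(z/2)$ has one simple pole, at the origin. It tends to $\mp i$ as $x_2\to\pm\infty$, with an error $O(e^{-|x_2|})$, and its derivatives decay at the same rate. Thus $|K|\le C(1+|x|^{-1})$, the component $K^{(2)}$ is integrable, and
$$
|\nabla^jK(x)|\le C|x|^{-1-j}e^{-|x_2|/2},\qquad j=1,2 .
$$
Since $K$ is harmonic away from the origin and $\zeta_r$ is radial, we have $K_r=K$ for $|x|>r$. For $|x|\le2r$ and $j=0,1,2$,
$$
|\nabla^jK_r(x)|\le\|\nabla^j\zeta_r\|_{L^\infty}\int_{B(0,3r)}|K|\le Cr^{-1-j}.
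$$
Integrating these bounds gives \eqref{K1}. The first two inequalities in \eqref{K2} are immediate. For the third one, \eqref{K1} yields
$$
|u(x)-u(y)|\le C\|\omega\|_{L^\infty}\big(r+|x-y|\log(1/r)\big),
$$
and we choose $r=\min\{|x-y|,1/e\}$.
\end{proof}

\end{document}
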